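\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\title{A Short Proof That Stable Contest Networks\\ Are Complete Multipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Huremovi\'c's model of contest network formation, identical players choose whom to fight and how hard. His main result is that the empty network is limited farsighted pairwise stable, and that every other stable network is complete multipartite, with stronger classes strictly larger than weaker ones. We give a short, self-contained proof. Its main step is an exchange argument: because contests are zero-sum, two players who swap their efforts against a common rival cannot lower their joint revenue. The proof never differentiates the contest success function and does not need efforts to be interior. The result therefore holds for every value of the draw parameter and every concave technology.
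\end{abstract}

\textbf{Key Words:} network formation; contest; limited farsightedness; exchange argument.

\textbf{JEL:} D85; D74; C72.

\section{Introduction}

A firm that is party to several lawsuits, or a state at war on several fronts, pays for all of its contests out of the same resources. Each additional rival makes it a weaker opponent, and so a more tempting target. \citet{H} asks which patterns of rivalry can last when players choose their rivals. In his model one player can start a contest, expecting the target to fight back, but it takes both to end it. He calls a network that survives such moves \emph{limited farsighted pairwise stable} (LFPS).

His main result \citep[Proposition 3]{H} describes these networks. Group the players by their total effort, and call those who spend less \emph{stronger}. In a non-empty stable network, two players fight exactly when they belong to different groups, and a stronger group always has more members. The empty network is also stable.

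The original proof passes through four auxiliary propositions, six lemmas and three corollaries. It shows that efforts are interior, compares contests by implicitly differentiating the first-order conditions, and then deals in turn with attackers, hybrids and victims. In this paper we derive the whole result from three short lemmas, which treat all players alike.

The hard step is to exclude the following situation. Player $j$ fights all rivals of player $i$, and also some weaker player $k$ whom $i$ leaves alone. One would like $i$ to imitate $j$, but their common rivals do not fight $i$ and $j$ equally hard, so the value of imitation is difficult to sign. We do not try to sign it. We consider two deviations, one in which $i$ takes on $k$ and one in which $j$ makes peace with $k$, and we \emph{add} the two gains. In both deviations the player moves her efforts against the common rivals toward those of the other. The joint revenue from these rivals cannot fall, for otherwise one of them would already have swapped her own efforts against $i$ and $j$. Convexity takes care of the costs, so one of the two deviations upsets the network. Once this is known, a counting argument gives the multipartite structure.

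\subsection{Related work}

The model, the stability concept and the theorem are due to \citet{H}, and we know of no proof other than his. Our references are to the arXiv version dated May 15, 2020. He builds on \citet{FO}, who study bilateral contests on a fixed network, and uses the contest success function of \citet{Nti}. \citet{Hiller} obtains a similar partition into mutually hostile groups in a model without a choice of effort.

Several of our intermediate statements are also taken from \citet{H}, although we prove everything we use. Lemma~\ref{lem:efforts} corresponds to his Proposition 10, part of his Proposition 2, and his Corollary 1. Its first part goes back to \citet{FO}. Lemma~\ref{lem:links} is essentially his Lemma 1, with the same deviation. The idea of letting one player imitate another appears in his Lemma 3.

Our proof of Lemma~\ref{lem:efforts} adds up optimality conditions so that the transfers cancel. This is the classical monotonicity argument for concave games and saddle functions \citep{Rosen,Rock}. Monotonicity has been used to prove uniqueness of equilibrium in conflict networks \citep{FO,XZZ}, and the zero-sum structure of such networks to study learning \citep{EV}. Deriving the shape of stable networks from order properties of linking incentives is the approach of \citet{SG}, in a different class of games. What we add is the exchange argument of Lemma~\ref{lem:exchange}, and the short route from it to the theorem.

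Section~\ref{sec:model} recalls the model, and Section~\ref{sec:analysis} states the lemmas and the main result. Section~\ref{sec:discussion} compares the two proofs, and Section~\ref{sec:conclusion} concludes. Appendix A contains the proofs.

\section{Model}\label{sec:model}

\subsection{Setup}

Each member $i$ of a finite set $N$ chooses an effort $s_{ij}\ge 0$ against each other member $j$. Her total effort is $w_i=\sum_{j\ne i}s_{ij}$. The profile $s$ defines a network $g$, in which $ij\in g$ means $s_{ij}+s_{ji}>0$. The set of rivals of $i$ is $N_i=\{j: ij\in g\}$.

A player who exerts $x$ against an effort of $y$ receives the expected net transfer
\begin{equation}\label{eq:p}
p(x,y)=\frac{\phi(x)-\phi(y)}{\phi(x)+\phi(y)+r},
\end{equation}
where $r\ge0$ governs the likelihood of a draw. Without a contest there is no transfer, so $p(0,0)=0$ also when $r=0$. The payoff of $i$ is
\[
\pi_i=\sum_{j\ne i}p(s_{ij},s_{ji})-c(w_i).
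\]

\begin{assumption}\label{ass:phi}
The technology $\phi$ is continuous, strictly increasing and concave on $[0,\infty)$, and $\phi(0)=0$.
\end{assumption}

\begin{assumption}\label{ass:c}
The cost $c$ is differentiable, strictly increasing and strictly convex on $[0,\infty)$, and $c(0)=0$.
\end{assumption}

\citet{H} assumes in addition that both functions are twice differentiable, and that $\phi'(0)=\infty$ or $r\to0$. We need neither condition.

\subsection{Stable networks}

A player $i$ who deviates to new efforts $s_i'$ expects her current rivals to keep their efforts unchanged. If she attacks some $k\notin N_i$ with effort $x>0$, she expects $k$ to answer with the \emph{reply} $y\ge0$ that maximizes
\begin{equation}\label{eq:reply}
p(y,x)-c(w_k+y).
\end{equation}
The remaining players leave her alone. A deviation of $i$ that \emph{ends the link $ij$} has $s'_{ij}=0$ and is evaluated in the same way, except that the effort of $j$ against $i$ also drops to zero. In either case, the \emph{gain} from the deviation is the payoff that $i$ expects from it, minus $\pi_i$.

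\begin{definition}[LFPS]\label{def:lfps}
The network is stable if the following two conditions hold.
\begin{itemize}
\item[(U)] No player has a unilateral deviation with positive gain.
\item[(B)] There is no link $ij$ such that each of $i$ and $j$ has a deviation that ends $ij$ and has nonnegative gain.
\end{itemize}
\end{definition}

This is Definition 2 of \citet{H}, in which $L_i$ stands for the set of players whom $i$ newly attacks.

\section{Analysis}\label{sec:analysis}

The three lemmas below concern an arbitrary stable network. We write $\lambda_i=c'(w_i)$ for the marginal cost of $i$, so that $\lambda_i\le\lambda_j$ exactly when $w_i\le w_j$.

\subsection{Preliminary considerations}

Three properties of $p$ drive the proof.
\begin{itemize}
\item[(P1)] $p(x,y)=-p(y,x)$. In particular, $p(x,x)=0$.
\item[(P2)] $p(x,y)$ is nondecreasing in $x$, and hence nonincreasing in $y$.
\item[(P3)] If $ij$ is a link of a stable network, then $p(\cdot,s_{ji})$ is strictly concave.
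\end{itemize}
The first is evident. The formula
\[
p(x,y)=1-\frac{2\phi(y)+r}{\phi(x)+\phi(y)+r}
\]
shows that $p(\cdot,y)$ is continuous, increasing and strictly concave unless $r=y=0$. As $p$ is also bounded, the reply in \eqref{eq:reply} exists and is unique. When $r=y=0$ we have $p(x,0)=1$ for all $x>0$, so (P2) still holds. This case cannot arise on a link of a stable network, since a player facing zero effort would gain by halving her own. Hence (P3) holds as well.

The first lemma says that a lower marginal cost leads to a higher effort.

\begin{lemma}\label{lem:efforts}
\leavevmode
\begin{itemize}
\item[(a)] If $ij\in g$ and $w_i\le w_j$, then $s_{ij}\ge s_{ji}$. In particular, $s_{ij}>0$.
\item[(b)] If $ij,k\ell\in g$, $w_i\le w_k$ and $w_j=w_\ell$, then $s_{ij}\ge s_{k\ell}$.
\item[(c)] If $N_i\subseteq N_j$, then $w_i\le w_j$.
\end{itemize}
\end{lemma}

\subsection{Stable networks}

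Call $i$ \emph{stronger} than $j$ if $w_i<w_j$. Let $W_1,\dots,W_M$ be the classes of players with equal total effort, listed from the strongest to the weakest. We write $i\to j$ when $ij\in g$ and $i$ is stronger than $j$.

The weaker side of a contest is always willing to make peace. The stronger side is therefore free to change her target, and a weaker target resists less.

\begin{lemma}\label{lem:links}
Let $ij\in g$ and $w_i\le w_j$.
\begin{itemize}
\item[(a)] Every deviation of $i$ that ends $ij$ has negative gain. Moreover, $w_i<w_j$.
\item[(b)] If $w_k\ge w_j$, the reply of $k$ to a new attack with effort $s_{ij}$ is at most $s_{ji}$. This includes $k=j$.
\item[(c)] If $w_k\ge w_j$, then $i\to k$.
\end{itemize}
\end{lemma}

Lemma~\ref{lem:links} compares two targets of one player. The next lemma, which is the main step, compares two players who could attack one target.

\begin{lemma}[Exchange]\label{lem:exchange}
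If $N_i\subseteq N_j$ and $j\to k$, then $ik\in g$.
\end{lemma}

To see the idea, suppose that $k$ is the only rival of $j$ whom $i$ does not fight, and let $i$ and $j$ trade their entire effort vectors. Their joint cost is unchanged. Player $k$ resists $i$ no harder than she resisted $j$. For a common rival, the trade has the same effect as a swap of her own two efforts, which she could have made at no cost and did not. So the two gains have a nonnegative sum, whereas stability requires a negative one. When $j$ has further rivals, a full trade may raise the joint cost, and we stop part of the way.

The lemmas imply that a player's class is determined by the set of her stronger rivals. This set must grow by at least one class each time we pass to the next weaker class, which leaves no room for a missing link.

\begin{proposition}[{\citealp[Proposition 3]{H}}]\label{prop:main}
Let Assumptions \ref{ass:phi} and \ref{ass:c} hold, and let $r\ge0$. Every non-empty stable network is the complete $M$-partite network with parts $W_1,\dots,W_M$, where $M\ge2$ and
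\[
|W_1|>|W_2|>\dots>|W_M|.
\]
Moreover, the network without links is stable.
\end{proposition}

In particular, $W_1$ is the only class of attackers (players with only weaker rivals), $W_M$ is the only class of victims (players with only stronger rivals), and all other players are hybrids.

\section{Discussion}\label{sec:discussion}

The proof is shorter than the original in three places. First, it uses optimality in the form of inequalities, which remain valid at zero effort. One sum of four such inequalities replaces the implicit differentiation, and no result on existence, uniqueness or interiority of equilibrium is needed. Second, Lemma~\ref{lem:exchange} does not depend on whether a common rival is stronger or weaker than $i$ and $j$. The non-monotonicity of best replies therefore plays no role, and attackers and hybrids need no separate treatment. Third, counting classes replaces the class-by-class analysis, and connectedness follows from the conclusion.

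The proof also fills in two points of the version we refer to. The proof of Lemma 3 in \citet{H} distinguishes two cases, according to which of two attackers has the higher payoff. In the second case, a lower bound on the deviator's current revenue is inserted where that revenue is subtracted. This bounds her gain from above, while a bound from below is needed. The statement of that lemma is correct, being a special case of our Lemma~\ref{lem:exchange}. In addition, the proof of his Proposition 3 treats only non-empty networks. We include the argument for the empty one.

Finally, formula \eqref{eq:p} is used only to obtain (P1)--(P3) and the existence of replies. Proposition~\ref{prop:main} thus holds for every bounded antisymmetric $p$ that is continuous, nondecreasing and strictly concave in its first argument. An example is an average of several functions \eqref{eq:p} with different technologies and different values of $r>0$.

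\section{Conclusion}\label{sec:conclusion}

The shape of stable contest networks follows from three features of the payoffs: transfers are zero-sum, returns to effort diminish, and all players have the same convex cost of total effort. Like the original result, Proposition~\ref{prop:main} gives only a necessary condition for a non-empty network to be stable. We have not addressed which decreasing sequences of class sizes actually occur.

\section*{Appendix A: Proofs}

We first record the optimality condition on a link. For $ij\in g$ and $x\ge0$,
\begin{equation}\label{eq:opt}
p(x,s_{ji})-p(s_{ij},s_{ji})\le\lambda_i\,(x-s_{ij}),\qquad\text{strictly if }x\ne s_{ij}.
\end{equation}
Indeed, let $i$ move her effort against $j$ a fraction $t\in(0,1]$ of the way to $x$. By (P3) and (U),
\[
t\,\bigl[p(x,s_{ji})-p(s_{ij},s_{ji})\bigr]\le c\bigl(w_i+t(x-s_{ij})\bigr)-c(w_i).
\]
Dividing by $t$ and letting $t\to0$ gives the weak inequality. It is strict for $x\neq s_{ij}$ because the strictly concave function $p(x,s_{ji})-\lambda_ix$ has at most one maximizer.

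\begin{proof}[\textbf{Proof of Lemma \ref{lem:efforts}}]
Take any links $ij$ and $k\ell$, and write $(x,y)=(s_{ij},s_{ji})$ and $(x',y')=(s_{k\ell},s_{\ell k})$. By \eqref{eq:opt},
\begin{align*}
p(x',y)-p(x,y)&\le\lambda_i(x'-x), & p(y',x)-p(y,x)&\le\lambda_j(y'-y),\\
p(x,y')-p(x',y')&\le\lambda_k(x-x'), & p(y,x')-p(y',x')&\le\lambda_\ell(y-y').
\end{align*}
The four left-hand sides add up to zero by (P1). Hence
\begin{equation}\label{eq:mono}
(\lambda_k-\lambda_i)(x-x')+(\lambda_\ell-\lambda_j)(y-y')>0\qquad\text{whenever }x\ne x'.
\end{equation}

(a) Take $(k,\ell)=(j,i)$. The left-hand side of \eqref{eq:mono} becomes $2(\lambda_j-\lambda_i)(x-y)$, so $x<y$ is impossible.

(b) The second term of \eqref{eq:mono} vanishes and $\lambda_k\ge\lambda_i$, so $x<x'$ is impossible.

(c) If $w_j<w_i$, then (b) gives $s_{j\ell}\ge s_{i\ell}$ for all $\ell\in N_i$. Summing gives $w_j\ge w_i$, a contradiction.
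\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:links}}]
(a) Suppose that $j$ ends $ij$ and changes nothing else. Her cost does not rise, and by Lemma~\ref{lem:efforts}(a) she gives up the revenue $p(s_{ji},s_{ij})\le p(s_{ij},s_{ij})=0$. So her gain is nonnegative, and the first claim follows from (B). If $w_i=w_j$, the same computation applies to $i$ and contradicts the first claim.

(b) For $y>s_{ji}$, inequality \eqref{eq:opt} and the bound $c'\ge\lambda_j$ on $[w_k,\infty)$ give
\[
p(y,s_{ij})-p(s_{ji},s_{ij})<\lambda_j(y-s_{ji})\le c(w_k+y)-c(w_k+s_{ji}).
\]
Thus $y$ does worse than $s_{ji}$ in \eqref{eq:reply}.

(c) By (a), $w_i<w_k$. If $ik\notin g$, let $i$ end $ij$ and attack $k$ with the effort $s_{ij}$. Her cost is unchanged, and by (b) and (P2) her revenue does not fall. This contradicts (a).
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:exchange}}]
We have $k\ne i$, since otherwise $j\in N_i\subseteq N_j$. Suppose that $ik\notin g$. For $t\in[0,1]$ and $\ell\in N_i$, put
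\[
s'_{i\ell}=(1-t)s_{i\ell}+t\,s_{j\ell},\qquad s'_{j\ell}=(1-t)s_{j\ell}+t\,s_{i\ell}.
\]
Consider two separate deviations from $s$.
\begin{itemize}
\item Player $i$ uses the efforts $s'_{i\ell}$ and attacks $k$ with effort $s_{jk}>0$. Let $y$ be the reply of $k$.
\item Player $j$ uses the efforts $s'_{j\ell}$, ends the link $jk$, and keeps her other efforts.
\end{itemize}
Their gains satisfy $\Delta_i\le0$ by (U), and $\Delta_j<0$ by Lemma~\ref{lem:links}(a). Let $w_i'$ and $w_j'$ be the new total efforts, and let $R_\ell(t)=p(s'_{i\ell},s_{\ell i})+p(s'_{j\ell},s_{\ell j})$. Then
\begin{align*}
\Delta_i+\Delta_j={}&\sum_{\ell\in N_i}\bigl[R_\ell(t)-R_\ell(0)\bigr]+\bigl[p(s_{jk},y)-p(s_{jk},s_{kj})\bigr]\\
&+\bigl[c(w_i)+c(w_j)-c(w_i')-c(w_j')\bigr].
\end{align*}
We reach a contradiction by finding a $t$ for which every bracket is nonnegative.

\emph{Common rivals.} By (P1),
\[
-R_\ell(0)=p(s_{\ell i},s_{i\ell})+p(s_{\ell j},s_{j\ell}),\qquad
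-R_\ell(1)=p(s_{\ell j},s_{i\ell})+p(s_{\ell i},s_{j\ell}).
\]
The first sum is what $\ell$ earns against $i$ and $j$. The second is what she would earn, at the same cost, by swapping her efforts against them. So $R_\ell(1)\ge R_\ell(0)$ by (U). Since $R_\ell$ is concave by (P3), $R_\ell(t)\ge R_\ell(0)$ for all $t\in[0,1]$.

\emph{The target.} Lemma~\ref{lem:links}(b), applied to the link $jk$, gives $y\le s_{kj}$. So the second bracket is nonnegative by (P2).

\emph{Costs.} By Lemma~\ref{lem:efforts}(c), $w_i\le w_j$. At $t=0$ we have $w_i'=w_i+s_{jk}\ge w_i$, and at $t=1$ we have $w_i'=\sum_{\ell\in N_i\cup\{k\}}s_{j\ell}\le w_j$. By continuity, some $t$ gives $w_i\le w_i'\le w_j$. Since $w_i'+w_j'=w_i+w_j$ and $c$ is convex, the last bracket is nonnegative for this $t$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:main}}]
\emph{Structure.} Let $A_i=\{h:h\to i\}$ and $V_i=\{k:i\to k\}$. By Lemma~\ref{lem:links}(a) there are no links within a class, so $N_i=A_i\cup V_i$, and a non-empty network has $M\ge2$. Lemma~\ref{lem:links}(c) has two consequences:
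\begin{itemize}
\item[(i)] if $w_i\le w_j$, then $A_i\subseteq A_j$;
\item[(ii)] each $V_i$ is empty or of the form $W_m\cup\dots\cup W_M$, so any two of these sets are nested.
\end{itemize}
Suppose that $A_i=A_j$. By (ii) we may assume $V_i\subseteq V_j$, so that $N_i\subseteq N_j$. Lemma~\ref{lem:exchange} gives $V_j\subseteq N_i$, and therefore $N_i=N_j$. Together with Lemma~\ref{lem:efforts}(c), this proves:
\begin{itemize}
\item[(iii)] if $A_i=A_j$, then $N_i=N_j$ and $w_i=w_j$.
\end{itemize}
By (i), all members of $W_m$ have the same set of stronger rivals, say $A^m$. By (i) and (iii),
\[
A^1\subsetneq A^2\subsetneq\dots\subsetneq A^M .
\]
By (iii), members of one class have the same rivals, so each $A^m$ is a union of classes. Hence $A^m$ contains at least $m-1$ classes. But $A^m\subseteq W_1\cup\dots\cup W_{m-1}$ by definition, so equality holds. Thus any two players from different classes are linked.

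\emph{Sizes.} Let $i\in W_m$ and $j\in W_{m+1}$. By Lemma~\ref{lem:efforts}(b), applied in both directions, $i$ exerts $s_{ij}$ against every member of $W_{m+1}$, and $j$ exerts $s_{ji}$ against every member of $W_m$. The same lemma gives $s_{j\ell}\le s_{i\ell}$ for every $\ell$ outside these two classes. Using $s_{ji}\le s_{ij}$, we obtain
\[
0<w_j-w_i\le|W_m|\,s_{ji}-|W_{m+1}|\,s_{ij}\le\bigl(|W_m|-|W_{m+1}|\bigr)\,s_{ij}.
\]
Hence $|W_m|>|W_{m+1}|$.

\emph{The empty network.} Condition (B) is vacuous. Suppose that a player attacks each $k$ in a set $L$ with effort $x_k>0$. The reply $y_k$ is at least as good for $k$ as matching the attack, so $p(y_k,x_k)-c(y_k)\ge-c(x_k)$. By (P1), $p(x_k,y_k)\le c(x_k)$. The gain from the deviation is therefore at most
\[
\sum_{k\in L}c(x_k)-c\Bigl(\sum_{k\in L}x_k\Bigr),
\]
which is nonpositive because $c$ is convex and $c(0)=0$. So (U) holds.
\end{proof}

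\end{document}
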